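\documentclass[a4paper,11pt,reqno]{amsart}

\usepackage[headings]{fullpage}
\usepackage{amsmath,amssymb,amsthm,mathtools,mathrsfs}
\usepackage[round,comma,authoryear]{natbib}

\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathsf{E}}
\renewcommand{\P}{\mathsf{P}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\M}{\mathscr{M}}
\newcommand{\Mloc}{\mathscr{M}_{\mathsf{loc}}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title{Weak Tail Conditions and Dominated Convergence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 60G44}
\keywords{Local martingales; uniform integrability; weak tails; dominated convergence}

\begin{abstract}
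Hulley and Ruf characterised the uniformly integrable martingales among all
c\`adl\`ag local martingales by conditions on (A)~the weak tail of the supremum;
(B)~the jumps at first-exit times; and (C)~the limit inferior of the modulus.
We give a short proof of their theorem. Along a sufficiently sparse sequence of
levels, the quantities in the three conditions add up to a single integrable
majorant, and sufficiency follows by dominated convergence.
\end{abstract}

\maketitle

\section{Introduction}

We work on a probability space $(\Omega,\F,\P)$ with a right-continuous
filtration $(\F_t)_{t\geq0}$. All processes are adapted and c\`adl\`ag, and they
are real-valued except in Section~\ref{sec3}. For a process $N$ and a stopping
time $\rho$, we write $N^\rho\coloneqq N_{\rho\wedge\,\cdot}$ and
$\Delta N\coloneqq N-N_-$, with $\Delta N_0\coloneqq0$. The symbol $\M$ stands
for the class of uniformly integrable martingales. As in \citet{JS03}, a process
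$N$ belongs to the class $\Mloc$ of local martingales if it has a
\emph{localising sequence}, that is, a sequence of stopping times
$\rho_n\uparrow\infty$ with $N^{\rho_n}\in\M$, for each $n\in\N$. In particular,
$N_0$ is then integrable. This note concerns the following question.

\begin{problem}
\label{prob}
Which conditions on a process $M\in\Mloc$ are equivalent to its membership
of~$\M$?
\end{problem}

One line of work on Problem~\ref{prob} examines $M$ at the first-exit times
\begin{equation*}
\tau_\lambda\coloneqq\inf\{t\geq0\,|\,|M_t|>\lambda\},\qquad\lambda\geq0.
\end{equation*}
The use of such times to test for uniform integrability goes back to
\citet{JH63} and \citet{Rao69}. \citet{AGY80} showed that a continuous
$L^1$-bounded martingale lies in $\M$ exactly when
$\lambda\P(\tau_\lambda<\infty)\to0$. Versions for continuous local martingales
are due to \citet{ELY97} and \citet{Tak99}, among others, while \citet{LN06}
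admitted jumps under additional hypotheses. The general case was settled by
\citet{HR19}, with the help of an integrability condition that had appeared in
\citet{Ruf15}.

\begin{theorem}[Hulley and Ruf]
\label{thm}
A process $M\in\Mloc$ belongs to $\M$ precisely when it satisfies all three of
the following conditions:
\begin{align}
\varliminf_{\lambda\uparrow\infty}
\lambda\P\biggl(\sup_{t\geq0}|M_t|>\lambda\biggr)&=0;\tag{A}\label{A}\\
\lim_{\lambda\uparrow\infty}
\E\bigl(\ind{\tau_\lambda<\infty}|\Delta M_{\tau_\lambda}|\bigr)&=0;\tag{B}\label{B}\\
\E\biggl(\varliminf_{t\uparrow\infty}|M_t|\biggr)&<\infty.\tag{C}\label{C}
\end{align}
\end{theorem}

Hulley and Ruf prove sufficiency by constructing a terminal value for $M$, in
four stages.\footnote{Numbering and comparisons refer to the arXiv version of
their paper, rather than the journal text. We know of no proof by other authors.}
They first show that each $M^{\tau_\lambda}$ is of class~(D), and so belongs to
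$\M$ (their Lemma~2.1). They then patch the limits of these processes together to
obtain $M_\infty$ (Lemma~2.2), and prove that
$\varliminf_{\lambda\uparrow\infty}\E(|M^{\tau_\lambda}_\infty-M_\infty|)=0$
(Lemma~2.3). Lastly, they use Fatou's lemma and a random sequence of levels to
identify $M_t$ with $\E(M_\infty\,|\,\F_t)$.

The point of this note is that the terminal value need not be constructed,
approximated or identified. An integrable upper bound is enough, and
Conditions~\eqref{A}--\eqref{C} allow us to write one down; see \eqref{Z}.
Sufficiency then amounts to two applications of the same dominated convergence
argument, while necessity reduces to one chain of inequalities. We need neither
the class~(D) criterion nor a maximal inequality.

The ingredients are all known. The pathwise estimates in \eqref{sandwich} are
those of \citet{HR19}, and our proof of necessity is their argument for
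Condition~\eqref{B}, arranged so that it also yields Condition~\eqref{A}.
Lemma~\ref{lem} below is a variant of the textbook argument for local martingales
with integrable suprema \citep[see e.g.][Theorem~I.51]{Pro05}. Summing a rapidly
convergent subsequence to obtain a majorant is the device behind the
Riesz--Fischer theorem \citep[see e.g.][Theorems~4.8 and~4.9]{Bre11}. Our
contribution is to apply that device to the exit levels.

Section~\ref{sec2} contains the complete proof. Section~\ref{sec3} observes that
the same proof works in Banach spaces, where a terminal value may not exist.

\section{The Proof of Theorem~\ref{thm}}
\label{sec2}

For any process $N$, put
\begin{equation*}
\ell(N)\coloneqq\varliminf_{t\uparrow\infty}|N_t|.
\end{equation*}
Apart from the stability of $\Mloc$ under stopping, we use one fact from
martingale theory. If $N\in\M$, then $|N|$ is a uniformly integrable
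submartingale. By Doob's convergence and optional sampling theorems
\citep[see e.g.][Section~1.3]{KS91}, $|N_t|$ therefore converges almost surely,
its limit $\ell(N)$ is integrable, and
\begin{equation}
\label{doob}
|N_\sigma|\leq\E\bigl(\ell(N)\,\big|\,\F_\sigma\bigr)
\qquad\text{on }\{\sigma<\infty\},
\end{equation}
for every stopping time $\sigma$. This gives the following domination principle.

\begin{lemma}
\label{lem}
Let $(\rho_n)_{n\in\N}$ be a localising sequence for $N\in\Mloc$, and let $Z$ be
an integrable random variable with $\ell(N^{\rho_n})\leq Z$, for each $n\in\N$.
Then $N\in\M$.
\end{lemma}

\begin{proof}
By \eqref{doob}, $|N^{\rho_n}_t|\leq\E(Z\,|\,\F_t)$, for all $n\in\N$ and
$t\geq0$. Dominated convergence gives $N^{\rho_n}_t\to N_t$ in $L^1$, for each
$t\geq0$, so $N$ inherits the martingale property. It also inherits the bound
$|N_t|\leq\E(Z\,|\,\F_t)$, and the conditional expectations of an integrable
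random variable form a uniformly integrable family.
\end{proof}

Next, given $M\in\Mloc$ and $\lambda\geq0$, we combine the quantities in
Conditions~\eqref{A} and~\eqref{B} by setting
$J_\lambda\coloneqq\ind{\tau_\lambda<\infty}(\lambda+|\Delta M_{\tau_\lambda}|)$,
so that
\begin{equation}
\label{mean}
\E(J_\lambda)=\lambda\P\biggl(\sup_{t\geq0}|M_t|>\lambda\biggr)
+\E\bigl(\ind{\tau_\lambda<\infty}|\Delta M_{\tau_\lambda}|\bigr).
\end{equation}
This random variable is comparable to the exit value of $M$, in the sense that
\begin{equation}
\label{sandwich}
|M_{\tau_\lambda}|-|M_0|\leq J_\lambda\leq3|M_{\tau_\lambda}|
\qquad\text{on }\{\tau_\lambda<\infty\}.
\end{equation}
Indeed, if $0<\tau_\lambda<\infty$, then
$|M_{\tau_\lambda-}|\leq\lambda\leq|M_{\tau_\lambda}|$, and both bounds follow
from the triangle inequality. If $\tau_\lambda=0$, they read
$0\leq\lambda\leq3|M_0|$, which holds by right-continuity.

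\begin{proof}[Proof of Theorem~\ref{thm}]
$(\Rightarrow)$~Let $M\in\M$. Then $\ell(M)$ is integrable, which is
Condition~\eqref{C}. Almost every path of $|M|$ is c\`adl\`ag with a finite
limit, and hence bounded, so $\ind{\tau_\lambda<\infty}\to0$ almost surely, as
$\lambda\uparrow\infty$. Since $\{\tau_\lambda<\infty\}\in\F_{\tau_\lambda}$, we
obtain
\begin{equation*}
\E(J_\lambda)
\leq3\E\bigl(\ind{\tau_\lambda<\infty}|M_{\tau_\lambda}|\bigr)
\leq3\E\bigl(\ind{\tau_\lambda<\infty}\ell(M)\bigr)\longrightarrow0
\end{equation*}
from \eqref{sandwich}, \eqref{doob} and dominated convergence. In view of
\eqref{mean}, Conditions~\eqref{A} and~\eqref{B} follow.

\medskip\noindent
$(\Leftarrow)$~By Conditions~\eqref{A} and~\eqref{B}, together with \eqref{mean},
there are levels $\lambda_n\uparrow\infty$ with $\E(J_{\lambda_n})\leq2^{-n}$.
Condition~\eqref{C} then shows that
\begin{equation}
\label{Z}
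Z\coloneqq|M_0|+\ell(M)+\sum_{n=1}^\infty J_{\lambda_n}
\end{equation}
is integrable. Put $\rho_n\coloneqq\tau_{\lambda_n}$, and note that
$\rho_n\uparrow\infty$, because c\`adl\`ag paths are bounded on compact
intervals. We have $|M_t|\leq\lambda_n$, for $t<\rho_n$. Moreover,
$\ell(M^{\rho_n})=|M_{\rho_n}|\leq Z$ on $\{\rho_n<\infty\}$, by
\eqref{sandwich}, while $\ell(M^{\rho_n})=\ell(M)\leq Z$ on $\{\rho_n=\infty\}$.
Thus,
\begin{equation*}
\sup_{t\geq0}|M^{\rho_n}_t|\leq\lambda_n+Z
\qquad\text{and}\qquad
\ell(M^{\rho_n})\leq Z,
\end{equation*}
for each $n\in\N$. By the first bound, Lemma~\ref{lem} applies to the local
martingale $M^{\rho_n}$, with any localising sequence and the majorant
$\lambda_n+Z$. Hence $M^{\rho_n}\in\M$, so that $(\rho_n)_{n\in\N}$ is a
localising sequence for $M$. By the second bound, Lemma~\ref{lem} now applies to
$M$ itself, and gives $M\in\M$.
\end{proof}

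The first half of the proof also recovers the observation of \citet{HR19} that
the limits inferior in Conditions~\eqref{A} and~\eqref{C} are true limits when
$M\in\M$.

\section{A Remark on Vector-Valued Martingales}
\label{sec3}

Suppose now that processes take values in a separable Banach space with norm
$|\cdot|$. Expectations are understood in the sense of Bochner, and $\M$ consists
of the martingales $N$ for which $(|N_t|)_{t\geq0}$ is uniformly integrable. For
such a process, $|N|$ is still a real-valued uniformly integrable submartingale,
so \eqref{doob} and the statements preceding it remain true. The other tools used
in Section~\ref{sec2} are stability under stopping, the triangle inequality,
dominated convergence, and the $L^1$-continuity of conditional expectation, all
of which are available here. Theorem~\ref{thm} therefore holds in every separable
Banach space, with the same proof.

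A classical example shows that no argument based on a terminal value for $M$ can
reach this generality. In particular, the construction of $M_\infty$ is not
implicit in Section~\ref{sec2}.

\begin{example}[No terminal value exists]
Let $(e_k)_{k\in\N}$ be the unit vectors of $c_0$, and let
$(\varepsilon_k)_{k\in\N}$ be independent symmetric random signs. In its natural
filtration, the process
\begin{equation*}
M_t\coloneqq\sum_{1\leq k\leq t}\varepsilon_ke_k,\qquad t\geq0,
\end{equation*}
is a martingale whose norm never exceeds one. It thus belongs to $\M$ and
satisfies Conditions~\eqref{A}--\eqref{C}. However, $|M_k-M_{k-1}|=1$, for each
$k\in\N$, so none of its paths converges.
\qed
\end{example}

\begin{thebibliography}{99}

\bibitem[Az\'ema et~al.(1980)]{AGY80}
Az\'ema, J., R.~F. Gundy, and M.~Yor (1980).
Sur l'int\'egrabilit\'e uniforme des martingales continues.
In \emph{S\'eminaire de Probabilit\'es XIV}, Lecture Notes in Math. 784,
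pp.~53--61. Springer.

\bibitem[Brezis(2011)]{Bre11}
Brezis, H. (2011).
\emph{Functional Analysis, Sobolev Spaces and Partial Differential Equations}.
Springer.

\bibitem[Elworthy et~al.(1997)]{ELY97}
Elworthy, K.~D., X.-M. Li, and M.~Yor (1997).
On the tails of the supremum and the quadratic variation of strictly local
martingales.
In \emph{S\'eminaire de Probabilit\'es XXXI}, Lecture Notes in Math. 1655,
pp.~113--125. Springer.

\bibitem[Hulley and Ruf(2019)]{HR19}
Hulley, H. and J.~Ruf (2019).
Weak tail conditions for local martingales.
\emph{Ann. Probab.} 47(3), 1811--1825. Preprint version: arXiv:1508.07564v1 (2015).

\bibitem[Jacod and Shiryaev(2003)]{JS03}
Jacod, J. and A.~N. Shiryaev (2003).
\emph{Limit Theorems for Stochastic Processes} (2nd ed.). Springer.

\bibitem[Johnson and Helms(1963)]{JH63}
Johnson, G. and L.~L. Helms (1963).
Class $D$ supermartingales.
\emph{Bull. Amer. Math. Soc.} 69, 59--62.

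\bibitem[Karatzas and Shreve(1991)]{KS91}
Karatzas, I. and S.~E. Shreve (1991).
\emph{Brownian Motion and Stochastic Calculus} (2nd ed.). Springer.

\bibitem[Liptser and Novikov(2006)]{LN06}
Liptser, R. and A.~Novikov (2006).
Tail distributions of supremum and quadratic variation of local martingales.
In \emph{From Stochastic Calculus to Mathematical Finance}. Springer.
Preprint version: arXiv:math/0503072.

\bibitem[Protter(2005)]{Pro05}
Protter, P.~E. (2005).
\emph{Stochastic Integration and Differential Equations} (2nd ed.). Springer.

\bibitem[Rao(1969)]{Rao69}
Rao, K.~M. (1969).
Quasi-martingales.
\emph{Math. Scand.} 24, 79--92.

\bibitem[Ruf(2015)]{Ruf15}
Ruf, J. (2015).
The uniform integrability of martingales. On a question by Alexander Cherny.
\emph{Stochastic Process. Appl.} 125(10), 3657--3662.

\bibitem[Takaoka(1999)]{Tak99}
Takaoka, K. (1999).
Some remarks on the uniform integrability of continuous martingales.
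In \emph{S\'eminaire de Probabilit\'es XXXIII}, Lecture Notes in Math. 1709,
pp.~327--333. Springer.

\end{thebibliography}

\end{document}
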